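\documentclass[letterpaper,10pt]{article}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[authoryear,square,comma]{natbib}
\usepackage{float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Analysis of Completion Bonuses for Public Health Referrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A referral programme must divide vouchers and rewards among participants who know their own prospects better than it does. Neoh et al.\ (2026) showed that, for log-concave referral distributions, a completion-bonus menu asymptotically recruits a \(1-1/e\) fraction of what an informed oracle can, and that no fixed menu guarantees more. We give shorter, self-contained proofs of both statements, for the same mechanism and under the same hypotheses. The guarantee follows from two telescoping sums, one geometric sum, and a charge against the vouchers that the oracle leaves unused. For tightness, we exhibit a population on which completed contracts pay out at most about \(1/e\) of the earmarked rewards, and apply Jensen's inequality.
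\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Peer referral lets a health programme reach people through those it has already enrolled. Vouchers are scarce, and the best information about who will use them often belongs to the participants. \citet{neoh2026} proposed drawing on this information by letting each participant choose from a menu of contracts.

\paragraph{Our Setting: Referrals with a Completion Bonus.}
A contract provides some number of vouchers and a reward that depends on how many are used. Its largest possible reward is set aside in advance, so generous incentives reduce the number of participants served. In a completion-bonus menu, part of the reward is paid per referral and the rest only if every voucher is used. For log-concave referral distributions, \citet[Theorems~6.4 and~6.6]{neoh2026} prove that such a menu attains a \(1-1/e\) fraction of the recruitment of an oracle who sees the distributions, and that the constant is optimal. This tight guarantee is our subject.

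\paragraph{Where Does the Difficulty Lie?}
The mechanism tunes the bonus so that participants request, on average, as many vouchers as the oracle would assign. Sometimes they request too many even under \emph{all-or-nothing} payments, where the whole reward is a bonus. The analysis must then compare recruitment \emph{per voucher}. Two examples show why this needs care.

\begin{example}[A single type]
\label{ex:single}
Suppose a participant uses voucher \(j\) with probability \(0.7^j\), with truncation too far out to affect the figures. All-or-nothing payments give expected reward \(q\cdot0.7^q\) from \(q\) vouchers, so the participant asks for three and recruits \(0.511\) contacts per voucher. This is less than \(1-1/e\approx0.632\). The guarantee survives because the oracle also wastes vouchers: it achieves only \(0.7\) per voucher, and the ratio is \(0.73\).
\end{example}

\begin{example}[A mixed population]
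\label{ex:mixed}
Now let one participant in five be certain to recruit exactly one contact. On these participants the menu is perfect. Yet on the mixture it recruits \(0.549\) per voucher, against \(0.76\) from giving everyone one voucher. The ratio, \(0.722\), is worse than for either type alone.
\end{example}

Ratios for individual types therefore do not average, and a surplus on some types has to pay for a shortfall on others. We ask how simply this accounting can be done.

\subsection{Our Contributions}
\label{sec:contributions}

The model, the mechanism and the tight constant are due to \citet{neoh2026}, whose proofs are the only earlier ones we know. Our contribution is a simpler analysis, which uses none of their results as a black box.

\begin{itemize}
\item \textbf{Equal mean allocations (Section~\ref{sec:guarantee}).}
At a best response, the optimality conditions telescope. The two resulting linear bounds give the comparison we need in a few lines (Lemma~\ref{lem:pointwise}). They replace the exponential and square-root tail estimates of \citet[Lemmas~D.3 and~D.4]{neoh2026}. Those estimates give \(7/10\) in this case, which is more than the theorem requires and which we do not reproduce.

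\item \textbf{All-or-nothing payments (Section~\ref{sec:guarantee}).}
This case fixes the constant and is the main simplification. The earlier proof constructs a monotone family of Lagrange multipliers between two prescribed bounds, reduces to the first voucher by conditioning the distribution, and checks the resulting scalar inequalities \citep[Lemmas~D.5--D.7]{neoh2026}. We need neither the multipliers nor the reduction. Every type earns a surplus of one quarter of its benchmark recruitment, less a shortfall caused by its first voucher. The inequality \(4xy\le(x+y)^2\) shows that the surplus covers the shortfall on average (Lemma~\ref{lem:density}).

\item \textbf{Tightness (Section~\ref{sec:tight}).}
The earlier proof verifies a dual certificate with a tuned multiplier, a separate calculus lemma and a boundary error \citep[Appendix~E]{neoh2026}. We show directly that the average probability of completing a contract is at most about \(1/e\), and Jensen's inequality turns this into \(1-1/e\). The argument works for every prescribed budget of at least one voucher per participant (Theorem~\ref{thm:tight}).
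\end{itemize}

We do not revisit the voucher-price mechanism or the hardness results of that paper.

\subsection{Related Work}
\label{sec:related}

\paragraph{Referral allocation.}
Closest to our work is \citet{neoh2026}, and we keep several of their ideas. These are the split into two cases, the use of optimality against neighbouring quantities, and a pointwise comparison whose linear correction averages out and which also handles an inefficient oracle. Our geometric sum is the one in their Lemma~D.6, started at an arbitrary voucher. Our hard instance, like theirs, chains incentive constraints along truncated geometric types. The supporting facts in Lemmas~\ref{lem:relax} and~\ref{lem:oracle} and Proposition~\ref{prop:calibrate} are versions of their Theorems~2.4 and~4.2 and Proposition~6.3, reproved here for completeness. \citet{kong2026} study referral allocation with learned models in place of incentives.

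\paragraph{Pricing under a monotone hazard rate.}
Choosing an all-or-nothing contract is formally the same as choosing a monopoly price. Under a monotone hazard rate, that price sells with probability at least \(1/e\) \citep{hartline2008,babaioff2011}, and it bounds the inverse hazard rate at all higher values \citep{hartline2009}. Our tail bounds are discrete relatives of these facts. That log-concavity implies a monotone hazard rate is classical \citep{barlow1965}. Summing local incentive constraints by parts goes back to \citet{myerson1981}. Exponential distributions of unknown scale are also the hard instances in the sample-based pricing problem of \citet{kleer2026}.

\section{Preliminaries}
\label{sec:prelim}

We recall the model of \citet{neoh2026}. Throughout, \(x_+:=\max\{x,0\}\) and \(\alpha:=1-1/e\).

\subsection{Individuals and Budgets}

There are \(n\) individuals. Each privately knows their \emph{type} \(D\), a distribution on \(\{0,\ldots,m\}\), and types are drawn independently from an arbitrary known prior \(\mathfrak D\). An individual who is reached receives a quantity \(q\in\mathcal Q:=\{1,\ldots,m\}\) of vouchers, so the first voucher is mandatory. A capacity \(R\sim D\) is then drawn independently, and \(\min\{R,q\}\) contacts are recruited. Suppressing \(D\), we write
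\[
 p_j:=\Pr(R\ge j),\qquad
 v(q):=\E[\min\{R,q\}]=\sum_{j=1}^q p_j,\qquad
 \bar b:=\max\bigl(\{1\}\cup\{j:p_j>0\}\bigr).
\]
The designer holds \(B_1\) vouchers and \(B_2\) reward units. The \emph{effective budget} is \(B:=\lfloor\min\{B_1,B_2\}\rfloor\), which we take to be positive.

\subsection{Contracts and Menus}

\begin{definition}[Admissible contracts and menus]
An \emph{admissible contract} is a quantity \(q\in\mathcal Q\) with a nondecreasing payment rule \(\tau:\{0,\ldots,q\}\to\mathbb R_{\ge0}\) whose \emph{earmark} \(\tau(q)\) is at least \(q\). A \emph{menu} is a nonempty set of admissible contracts with bounded earmarks.
\end{definition}

Each type selects a \emph{best response}, that is, a contract maximising \(\E[\tau(\min\{R,q\})]\). Ties are broken favourably: a menu comes with a fixed, measurable and possibly randomised selection of best responses. We write \(Q\) and \(P\) for the quantity and earmark selected by a random individual.

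A \emph{rule} \(A\) is any measurable, possibly randomised map from types to \(\mathcal Q\). Its mean allocation and mean recruitment are \(u(A):=\E[A(D)]\) and \(r(A):=\E[v(A(D))]\). A menu induces the rule \(D\mapsto Q\). All randomisation is independent across individuals and of capacities.

\subsection{Recruitment Process and Expected-Budget Relaxation}

Individuals are served in order for as long as the remaining budgets cover every contract in the menu. Serving one deducts \(Q\) vouchers and \(P\) reward units, neither of which is returned. The expected number of recruits is \(\Rec(\mathcal M;B_1,B_2)\). Likewise, \(\Rec(A;B)\) is the expected number when a rule \(A\) distributes \(B\) vouchers, stopping once its largest quantity is unaffordable. The \emph{relaxed recruitment} of \(A\) is
\[
 \Phi(A):=\frac{r(A)}{u(A)}\,\min\{n\,u(A),B\}.
\]

\begin{lemma}[Relaxation]
\label{lem:relax}
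\leavevmode
\begin{enumerate}[(i)]
\item Every menu satisfies \(\Rec(\mathcal M;B_1,B_2)\le B_2\,\E[v(Q)]/\E[P]\).
\item Every rule satisfies \((1-2m/\sqrt B)\,\Phi(A)\le\Rec(A;B)\le\Phi(A)\). The same bounds hold for \(\Rec(\mathcal M;B_1,B_2)\) if \(\mathcal M\) induces \(A\) and each of its earmarks equals the corresponding quantity.
\end{enumerate}
\end{lemma}

The proof is a routine variance estimate and is given in Appendix~\ref{app:relax}.

\section{Oracle Benchmark}
\label{sec:oracle}

The oracle may impose any rule, so its value is \(\OPT(B):=\sup_A\Rec(A;B)\le\sup_A\Phi(A)\). For \(t\in[0,1]\), consider the \emph{threshold rule}
\[
 A_t(D):=1+\#\{j\ge2:p_j>t\}.
\]
The \(p_j\) are nonincreasing, so \(A_t\) maximises \(r(A)-t\,u(A)\) over all rules. The maximum,
\(G(t)=\E[p_1-t+\sum_{j\ge2}(p_j-t)_+]\), is continuous and strictly decreasing, and \(G(0)\ge0\ge G(1)\). Let \(\rho\) be its zero. As usual in fractional programming \citep{dinkelbach1967}, \(\rho\) is the best recruitment per voucher:
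\begin{equation}
 r(A)\le\rho\,u(A)\quad\text{for every rule \(A\), with equality for \(A_\rho\).}
 \label{eq:rho}
\end{equation}
The rule \(A_0=\bar b\) maximises \(r\). The oracle's target mean is the point of \([u(A_\rho),u(A_0)]\) nearest to \(B/n\):
\begin{equation}
 u^\star:=\max\bigl\{u(A_\rho),\min\{B/n,u(A_0)\}\bigr\}.
 \label{eq:ustar}
\end{equation}

\begin{lemma}[The target mean suffices]
\label{lem:oracle}
\(\OPT(B)\le\sup\{\Phi(A):u(A)=u^\star\}\).
\end{lemma}

\begin{proof}
Write \(\Phi(A)=\min\{n\,r(A),\,B\,r(A)/u(A)\}\). If \(u^\star>B/n\), then \(A_\rho\) has mean \(u^\star\) and attains the upper bound \(B\rho\) on \(\Phi\). If \(u^\star<B/n\), then \(A_0\) has mean \(u^\star\) and attains the upper bound \(n\,r(A_0)\). Suppose \(u^\star=B/n\). A rule with a smaller mean can be mixed with \(A_0\) to reach mean \(u^\star\) without lowering \(r\). A rule with a larger mean can be mixed with \(A_\rho\) to reach it without lowering \(r/u\). At mean \(u^\star\) the two terms of the minimum coincide, so neither operation lowers \(\Phi\).
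\end{proof}

\section{Mechanism Design for Log-Concave Types}
\label{sec:lc}

We describe the mechanism (Section~\ref{sec:menu}), prove its guarantee (Section~\ref{sec:guarantee}), and prove that the guarantee is tight (Section~\ref{sec:tight}).

\begin{definition}[Log-concave types]
We call \(D\) \emph{log-concave} when it is supported on consecutive integers and \(D(j-1)D(j+1)\le D(j)^2\) for \(0<j<m\).
\end{definition}

\subsection{Linear Payment and Completion Bonus}
\label{sec:menu}

\begin{definition}[Completion-bonus menus]
For \(\lambda\in[0,1]\), the menu \(\mathcal C_\lambda\) has one contract for each \(q\in\mathcal Q\). It pays \(\lambda z+(1-\lambda)q\,\mathbf 1\{z=q\}\) for \(z\le q\) referrals, and so earmarks exactly \(q\).
\end{definition}

The expected payment from quantity \(q\) is \(H_\lambda(q):=\lambda v(q)+(1-\lambda)qp_q\). Let \(\mathcal K_\lambda(D)\) be the set of its maximisers in \(\{1,\ldots,\bar b\}\). These are best responses, since no quantity above \(\bar b\) pays more than \(\bar b\) does. Let \(u^-_\lambda\) and \(u^+_\lambda\) be the population means of \(\min\mathcal K_\lambda(D)\) and \(\max\mathcal K_\lambda(D)\). For all-or-nothing payments, put\footnote{\citet{neoh2026} also require the members of \(\mathcal K_\lambda(D)\) to be at least \(k_0\). This is automatic, because \(q<k_0\) implies both \(qp_q<k_0p_{k_0}\) and \(v(q)<v(k_0)\).}
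\[
 k_0(D):=\min\mathcal K_0(D),\qquad u_0:=u(k_0),\qquad r_0:=r(k_0).
\]

\begin{proposition}[Calibration]
\label{prop:calibrate}
If \(u_0<u^\star\), there is a least \(\lambda^\star\in[0,1]\) with \(u^+_{\lambda^\star}\ge u^\star\), and some selection from \(\mathcal K_{\lambda^\star}\) has mean exactly \(u^\star\).
\end{proposition}

This is an intermediate-value argument, given in Appendix~\ref{app:calibrate}. It shows that the following mechanism, Algorithm~3 of \citet{neoh2026}, is well defined.

\begin{algorithm}[H]
\caption{The completion-bonus mechanism}
\label{alg:menu}
\small
\textbf{Input:} \(n,B_1,B_2,\mathfrak D\).\\
\textbf{Output:} A menu \(\mathcal M^\star\) with its selection.
\begin{enumerate}[1.]
\item Compute \(u_0\), and compute \(u^\star\) from \eqref{eq:ustar}.
\item If \(u_0\ge u^\star\), return \(\mathcal C_0\) with the selection \(k_0\).
\item Otherwise, return \(\mathcal C_{\lambda^\star}\) with any selection from \(\mathcal K_{\lambda^\star}\) of mean \(u^\star\).
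\end{enumerate}
\end{algorithm}

\subsection{Approximation Guarantee}
\label{sec:guarantee}

\begin{theorem}[Approximation for log-concave types]
\label{thm:main}
For every population of log-concave types, Algorithm~\ref{alg:menu} satisfies
\[
 \Rec(\mathcal M^\star;B_1,B_2)\ge\Bigl(1-\frac1e\Bigr)\Bigl(1-\frac{2m}{\sqrt B}\Bigr)\OPT(B).
\]
In particular, for fixed \(m\) the factor is \(1-1/e-o(1)\) as \(B\to\infty\).
\end{theorem}

\paragraph{Proof idea.}
A best response marks the point where the hazard rate crosses a known level. Summing this information on either side of that point compares the best response with any other quantity, which settles step~3. In step~2, a geometric sum gives every type a surplus, unless its mandatory first voucher is used with probability below \(\rho\). Such a type has a shortfall, but it also wastes vouchers under \(A_\rho\), and that rule wastes only a \(1-\rho\) fraction in total. This limits the total shortfall to what the surplus can pay.

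\begin{lemma}[Pointwise comparison]
\label{lem:pointwise}
If \(D\) is log-concave, \(k\in\mathcal K_\lambda(D)\) and \(q\in\mathcal Q\), then
\[
 v(k)\ge\alpha\,v(q)+\frac{1-\lambda}{e}\,(k-q).
\]
\end{lemma}

\begin{lemma}[Recruitment per voucher]
\label{lem:density}
If all types are log-concave and \(u_0\ge u(A_\rho)\), then \(r_0\ge\alpha\rho\,u_0\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(K\) be the rule induced by \(\mathcal M^\star\), and let \(A\) be any rule with mean \(u^\star\). Then \(u(K)\ge u(A)\) and
\[
 r(K)/u(K)\ge\alpha\,r(A)/u(A).
\]
In step~2 this follows from Lemma~\ref{lem:density} and \eqref{eq:rho}. In step~3 the two means are equal, and it follows by averaging Lemma~\ref{lem:pointwise}. Hence \(\Phi(K)\ge\alpha\Phi(A)\), and Lemmas~\ref{lem:relax}(ii) and~\ref{lem:oracle} give the theorem.
\end{proof}

\paragraph{Tail sums at a best response.}
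Let \(D\) be log-concave. On its support, \(p_j/D(j)=\sum_{i\ge0}D(j+i)/D(j)\) is a sum of nonincreasing functions of \(j\). So the ratio \(p_{j+1}/p_j=1-D(j)/p_j\), which equals one below the support, is nonincreasing as long as \(p_j>0\).

Fix \(k\in\mathcal K_\lambda(D)\) and put \(\sigma:=1-\lambda\). Then
\begin{equation}
 p_j\ge\sigma(k-1)(p_{j-1}-p_j)\quad(1\le j\le k),
 \qquad
 p_j\le\sigma k\,(p_{j-1}-p_j)\quad(k<j\le m).
 \label{eq:hazard}
\end{equation}
Indeed, \(H_\lambda(j)-H_\lambda(j-1)=p_j-\sigma(j-1)(p_{j-1}-p_j)\), where \(H_\lambda(0)=0\), so optimality gives the cases \(j=k\) and \(j=k+1\). Each inequality compares \(p_j/p_{j-1}\) with a number independent of \(j\), so monotonicity gives the other cases. (If \(p_{j-1}=0\), then \(j>k\) and both sides vanish.)

The right-hand sides of \eqref{eq:hazard} telescope. Summing over \(j\le k\), and separately over \(k<j\le q\), gives
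\begin{align}
 v(k)&\ge\sigma(k-1)(1-p_k),\label{eq:below}\\
 v(q)-v(k)&\le\sigma k(p_k-p_q)\le\sigma(1-p_q)\,v(k)\qquad(q>k).\label{eq:above}
\end{align}
The last step uses \(p_k-p_q\le p_k(1-p_q)\) and \(kp_k\le v(k)\).

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
Multiplied by \(e\), the claim reads
\[
 v(k)+(e-1)\bigl(v(k)-v(q)\bigr)\ge\sigma(k-q).
\]
If \(q\le k\), the first term is at least \(\sigma(k-q)(1-p_k)\) by \eqref{eq:below}, and the second is at least \(\sigma(k-q)p_k\). If \(q>k\), put \(L:=v(q)-v(k)\). Then \(L\le q-k\), and \(L\le\sigma v(k)\) by \eqref{eq:above}, so
\[
 (e-1)L-\sigma(q-k)\le(2-\sigma)L\le\sigma(2-\sigma)v(k)\le v(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Here \(\sigma=1\). For each type let \(k=k_0(D)\) and \(q=A_\rho(D)\). Put \(u:=\E[q]\le u_0\), so that \(\E[v(q)]=\rho u\). If \(\rho\le0.55\), then \(\alpha\rho\le1/e\), and averaging Lemma~\ref{lem:pointwise} gives \(r_0\ge\alpha\rho u+(u_0-u)/e\ge\alpha\rho u_0\).

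Suppose \(\rho>0.55\), and define the \emph{shortfall} of a type as \(s:=(k-1)(\rho-p_1)_+\). We show that
\begin{equation}
 \frac{v(k)}{\alpha}\ge\frac54\,v(q)+\rho(k-q)-s\quad\text{for every type},
 \qquad\text{and}\qquad \E[s]\le\frac{\rho u}4.
 \label{eq:surplus}
\end{equation}
Averaging then gives \(r_0/\alpha\ge\frac54\rho u+\rho(u_0-u)-\frac14\rho u=\rho u_0\), as required.

\emph{Types with \(q\le k\).} Let \(\ell:=k-q+1\le k\). By \eqref{eq:hazard}, \(p_j\ge(1-1/k)p_{j-1}\ge(1-1/\ell)p_{j-1}\) for \(j\le k\). A geometric sum and the standard bound\footnote{The case \(\ell=1\) is clear. For \(\ell\ge2\), compare series term by term:
\(\ell\log(1-\frac1\ell)=-1-\sum_{i\ge1}\frac1{(i+1)\ell^i}\le-1-\sum_{i\ge1}\frac1{i(2\ell)^i}=-1+\log(1-\frac1{2\ell})\).}
\((1-1/\ell)^\ell\le e^{-1}(1-\frac1{2\ell})\) give
\[
 p_q+\cdots+p_k\ge p_q\,\ell\bigl(1-(1-1/\ell)^\ell\bigr)
 \ge p_q\Bigl(\alpha\ell+\frac1{2e}\Bigr)
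 \ge\alpha p_q\Bigl(k-q+\frac54\Bigr),
\]
since \(1/(2e)\ge\alpha/4\). Adding \(v(q-1)\ge\frac54\alpha\,v(q-1)\), we obtain \(v(k)/\alpha\ge\frac54v(q)+p_q(k-q)\). This suffices if \(p_q\ge\rho\). Otherwise \(q=1\) by the definition of \(A_\rho\), and then \(p_q(k-q)=\rho(k-q)-s\).

\emph{Types with \(q>k\).} Now \(q\ge2\), so \(p_q>\rho\). Thus \(L:=v(q)-v(k)\) is at most \((1-\rho)v(k)\) by \eqref{eq:above}. As also \(L\le q-k\),
\[
 \tfrac54v(q)+\rho(k-q)\le\tfrac54v(k)+\bigl(\tfrac54-\rho\bigr)L
 \le(1.25+0.7\cdot0.45)\,v(k)\le v(k)/\alpha,
\]
because \(1.565<1.58<1/\alpha\).

\emph{Charging the shortfall.} The case \(j=1\) of \eqref{eq:hazard} is \((k-1)(1-p_1)\le p_1\). If \(p_1<\rho\), then \(4xy\le(x+y)^2\) with \(x=1-\rho\) and \(y=\rho-p_1\) gives
\[
 4(1-\rho)\,s\le(k-1)(1-p_1)^2\le\rho\,(1-p_1).
\]
If \(p_1\ge\rho\), then \(s=0\) and the outer inequality still holds. Unused first vouchers are among the unused vouchers of \(A_\rho\), so
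\(\E[1-p_1]\le\E[q-v(q)]=(1-\rho)u\). For \(\rho<1\), these two bounds give \(\E[s]\le\rho u/4\). For \(\rho=1\), the second forces \(p_1=1\), and hence \(s=0\), almost surely.
\end{proof}

\subsection{Impossibility Bound and Tightness}
\label{sec:tight}

\citet[Theorem~6.6]{neoh2026} prove the next statement for some \(c\ge1\) depending on \(\eta\). The proof below allows any \(c\ge1\).

\begin{theorem}[Impossibility for log-concave types]
\label{thm:tight}
Let \(\eta>0\) and \(c\ge1\). There are \(m\) and a population of log-concave types such that, with \(B=\lfloor cn\rfloor\) and \(n\to\infty\),
\[
 \sup_{\mathcal M}\Rec(\mathcal M;B,B)\le\bigl(1-1/e+\eta+o(1)\bigr)\OPT(B),
\]
where the supremum is over all menus of admissible contracts and their selections.
\end{theorem}

\paragraph{Proof idea.}
We take geometric types at many scales. The oracle gives each a small fraction of its scale and wastes almost nothing. In a menu, each type can imitate the next one up, which holds the average completion probability to about \(1/e\). A geometric type that completes its contract with probability \(x\) uses at most about a fraction
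\[
 g(x):=\int_0^1x^z\,dz
\]
of its vouchers. On \([0,\infty)\) this function is continuous, increasing and concave, and \(g(1/e)=1-1/e\).

\begin{proof}
\emph{Population.} Fix \(h\in(0,1/4)\), then a large \(N\), and then a large \(m\). For \(1\le i\le N\), let \(b_i:=h(1+h)^{i-1}\) and \(t_i(j):=e^{-j/b_i}\), and let \(D_i\) have masses proportional to \(t_i(j)\) on \(\{0,\ldots,m\}\). Let \(D_0\) be the point mass at zero, with \(b_0:=0\) and \(t_0(j):=0\) for \(j\ge1\). All these types are log-concave. For \(i\ge1\), \(D_i\) is the distribution with tails \(t_i\) conditioned on \(R\le m\). So for large \(m\),
\begin{equation}
 t_i(j)-h^2\le p_j(D_i)\le t_i(j)\qquad(0\le i\le N,\ 1\le j\le m).
 \label{eq:truncate}
\end{equation}
The population shares are proportional to \(w_0:=e/h\) and \(w_i:=(1+h)^{-i}\) for \(i\ge1\).

\emph{Incentives.} For \(i,j\ge1\) we have \(t_i(j)-t_{i-1}(j)\le h/e\). For \(i\ge2\), this is \(e^{-y}-e^{-(1+h)y}\le hye^{-y}\le h/e\) with \(y=j/b_i\). For \(i=1\), it follows from \(e^{-1/h}\le h/e\).

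Fix a menu, and let \(U_i\) and \(P_i\) be the expected payment and mean earmark of type \(D_i\). A contract pays \(\tau(0)+\sum_{j=1}^q(\tau(j)-\tau(j-1))p_j\) in expectation, and its increments are nonnegative with sum at most the earmark. Type \(D_{i-1}\) could copy the choice of \(D_i\), so by \eqref{eq:truncate},
\[
 U_i-U_{i-1}\le h\,(1/e+h)\,P_i .
\]
Multiply by \((1+h)w_i/h\) and sum over \(1\le i\le N\). On the left, \(U_0\) gets coefficient \(-1/h\) and every other \(U_i\) gets coefficient at least \(w_i\). Since \(U_0/h\le w_0P_0/e\),
\[
 \sum_{i\ge1}w_iU_i\le\frac{U_0}h+(1+h)\Bigl(\frac1e+h\Bigr)\sum_{i\ge1}w_iP_i
 \le\Bigl(\frac1e+2h\Bigr)\sum_{i\ge0}w_iP_i .
\]
A completed contract pays its whole earmark, and \(D_0\) never completes one. Therefore
\(\E[P\,p_Q]\le(1/e+2h)\,\E[P]\).

\emph{Menu recruitment.} For \(i\ge1\), \eqref{eq:truncate} gives
\(v(q)\le\int_0^qe^{-z/b_i}\,dz=q\,g(t_i(q))\le q\,g(p_q+h^2)\), and the final bound is trivial for \(D_0\). Using \(Q\le P\) and then Jensen's inequality with weights \(P\),
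\[
 \E[v(Q)]\le\E\bigl[P\,g(p_Q+h^2)\bigr]\le g(1/e+3h)\,\E[P].
\]
By Lemma~\ref{lem:relax}(i), every menu recruits at most \(g(1/e+3h)\,B\).

\emph{Oracle recruitment.} Let \(A(D_i):=1+\lfloor hb_i\rfloor\), which lies in \(\mathcal Q\) for large \(m\). We have \(w_iA(D_i)\ge h^2/(1+h)\) for every \(i\ge1\), whereas \(\sum_iw_i\le(e+1)/h\). We may thus choose \(N\), independently of \(m\), so that \(u(A)\ge\max\{c,1/h\}\). Each voucher other than an individual's last is used with probability at least \(e^{-h}-h^2\ge1-2h\), so
\[
 r(A)\ge(1-2h)\bigl(u(A)-1\bigr)\ge(1-3h)\,u(A).
\]
Since \(n\,u(A)\ge B\), Lemma~\ref{lem:relax}(ii) gives \(\OPT(B)\ge(1-3h-o(1))B\). The ratio is therefore at most \(g(1/e+3h)/(1-3h)+o(1)\), and the first term tends to \(1-1/e\) as \(h\to0\).
\end{proof}

\section{Conclusion}

We gave elementary proofs that completion bonuses attain a \(1-1/e\) fraction of the oracle's recruitment for log-concave types and that no fixed menu guarantees more. In both directions, the constant is the fraction of vouchers used when geometric tails fall from \(1\) to \(1/e\). In the all-or-nothing case, the mandatory first voucher is the only source of a shortfall, and the oracle's own unused vouchers bound it. It would be interesting to know whether a similar charge gives sharp constants for heavier-tailed types.

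\paragraph{AI Disclosure.}
This paper, including its proofs, was written by an AI system (Claude). The proofs have not been checked with a proof assistant.

\begin{thebibliography}{9}

\bibitem[Babaioff et~al.(2011)]{babaioff2011}
M.~Babaioff, S.~Dughmi, R.~Kleinberg, and A.~Slivkins.
Dynamic pricing with limited supply. arXiv:1108.4142, 2011.

\bibitem[Barlow and Proschan(1965)]{barlow1965}
R.~E. Barlow and F.~Proschan.
\emph{Mathematical Theory of Reliability}. Wiley, 1965.

\bibitem[Dinkelbach(1967)]{dinkelbach1967}
W.~Dinkelbach.
On nonlinear fractional programming. \emph{Management Science}, 13(7):492--498, 1967.

\bibitem[Hartline et~al.(2008)]{hartline2008}
J.~Hartline, V.~S. Mirrokni, and M.~Sundararajan.
Optimal marketing strategies over social networks. In \emph{Proceedings of WWW}, 2008.

\bibitem[Hartline and Roughgarden(2009)]{hartline2009}
J.~D. Hartline and T.~Roughgarden.
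Simple versus optimal mechanisms. In \emph{Proceedings of ACM EC}, 2009.

\bibitem[Kleer et~al.(2026)]{kleer2026}
P.~Kleer, J.~van Leeuwaarden, and D.~Noordenbos.
Personalised versus posted pricing from samples. arXiv:2609.28181, 2026.

\bibitem[Kong et~al.(2026)]{kong2026}
L.~Kong, H.~Jiang, A.~Ma, K.~Wang, A.~Kangaslahti, D.~Choo, M.~Tambe, M.~M. Cassell, K.~Stankevitz, A.~van Heerden, and C.~Johnson.
Reaching hidden populations: Generative frontier planning for peer-referral recruitment. arXiv:2606.08360, 2026.

\bibitem[Myerson(1981)]{myerson1981}
R.~B. Myerson.
Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Neoh et~al.(2026)]{neoh2026}
T.~Y. Neoh, D.~Choo, M.~Dutz, Y.~Pan, A.~Blum, \'E.~Tardos, and M.~Tambe.
Mechanism design for public health referrals. arXiv:2611.39118, 2026.

\end{thebibliography}

\appendix

\section{Omitted Proof for Section~\ref*{sec:prelim}: Relaxation}
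\label{app:relax}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
Sample a type, a choice and a capacity for all \(n\) individuals, and let \(T\) be the number served. Write \(u\) and \(r\) for the mean allocation and mean recruitment. Whether an individual is served depends only on their predecessors. The expected totals of recruits, vouchers and earmarks are therefore \(r\,\E[T]\), \(u\,\E[T]\) and \(\E[P]\,\E[T]\). The budget constraints and \(T\le n\) give (i) and the upper bound in (ii).

For the lower bound we may assume \(B>4m^2\). If \(nm\le B\), everyone is served and recruitment is \(nr\ge\Phi(A)\). Otherwise, let \(S\) be the sum of all \(n\) quantities. The process stops early only after handing out more than \(B-m\) vouchers, so it hands out at least
\[
 \min\{S,B-m\}\ge\Bigl(1-\frac mB\Bigr)\min\{nu,B\}\,\min\Bigl\{\frac S{nu},1\Bigr\}.
\]
Each quantity has variance at most \(mu\le mu^2\), so \(\E|S/(nu)-1|\le\sqrt{m/n}\le m/\sqrt B\). Taking expectations and multiplying by \(r/u\) shows that recruitment is at least
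\((1-m/B)(1-m/\sqrt B)\,\Phi(A)\ge(1-2m/\sqrt B)\,\Phi(A)\).
\end{proof}

\section{Omitted Proof for Section~\ref*{sec:lc}: Calibration}
\label{app:calibrate}

\begin{proof}[Proof of Proposition~\ref{prop:calibrate}]
For each type, the finitely many values \(H_\lambda(q)\) are continuous in \(\lambda\), so \(\mathcal K_\mu(D)\subseteq\mathcal K_\lambda(D)\) for all \(\mu\) near \(\lambda\). Quantities are bounded, so Fatou's lemma gives
\[
 \limsup_{\mu\to\lambda}u^+_\mu\le u^+_\lambda,
 \qquad
 \liminf_{\mu\to\lambda}u^-_\mu\ge u^-_\lambda .
\]
By the first inequality, \(\{\lambda:u^+_\lambda\ge u^\star\}\) is closed. It contains \(1\), since \(u^+_1=\E[\bar b]=u(A_0)\ge u^\star\), and so it has a least element \(\lambda^\star\). If \(\lambda^\star=0\), then \(u^-_{\lambda^\star}=u_0<u^\star\). If \(\lambda^\star>0\), then \(u^-_\mu\le u^+_\mu<u^\star\) for all \(\mu<\lambda^\star\), and the second inequality gives \(u^-_{\lambda^\star}\le u^\star\). In both cases \(u^-_{\lambda^\star}\le u^\star\le u^+_{\lambda^\star}\), so a suitable coin flip between \(\min\mathcal K_{\lambda^\star}(D)\) and \(\max\mathcal K_{\lambda^\star}(D)\) has mean \(u^\star\).
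\end{proof}

\end{document}
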